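\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\defn}[1]{\textbf{#1}}
\DeclareMathOperator{\dist}{dist}

\title{Log-concavity for type C alcoved polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an exact Brunn--Minkowski inequality for the lattice points of polytopes cut out by the root system of type C. It implies that every alcoved polytope of type B, C or D has log-concave Ehrhart values in the half-integer lattice. It also implies that every full-dimensional type C alcoved polytope inside the doubled fundamental alcove has a log-concave $h^*$-polynomial. In the coweight lattice the situation is different: in each of the types B, C and D we construct alcoved lattice polytopes for which neither the Ehrhart values nor the $h^*$-polynomial are log-concave. Finally, we prove a conjecture of Abram and Bastidas on the fundamental parallelepiped of type B.
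\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a lattice $\Lambda\subset\RR^n$ and a polytope $P$ of dimension $d\ge1$ whose vertices belong to $\Lambda$. Two sequences of nonnegative integers are attached to $P$. The first consists of the \defn{Ehrhart values} $L_P(r)=|rP\cap\Lambda|$. The second consists of the coefficients of the \defn{$h^*$-polynomial}, which is determined by
\begin{equation}\label{eq:hstar}
\sum_{r\ge0}L_P(r)\,t^r=\frac{h^*_P(t)}{(1-t)^{d+1}}.
\end{equation}
The book \cite{BR} is a general reference.

A sequence $(a_k)$ is \defn{log-concave} if $a_k^2\ge a_{k-1}a_{k+1}$ for all $k$. For our two sequences this property is closely linked. If $h^*_P$ is log-concave without internal zeros, then the Ehrhart values are log-concave, by \eqref{eq:hstar}. If the Ehrhart values are not log-concave, then neither is the $h^*$-polynomial of a high Cartesian power $P^m$, since its $k$th coefficient is asymptotic to $L_P(k)^m$.

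Our subject is the log-concavity of both sequences for the \emph{alcoved polytopes} of Lam and Postnikov \cite{LP1,LP2}.

\subsubsection*{The classical (type A) case}

A type A alcoved polytope is defined by integer bounds on the coordinates $x_i$ and on their differences, and its lattice is $\ZZ^n$. Hypersimplices and order polytopes are examples. If $x\in(r-1)P$ and $y\in(r+1)P$ are lattice points, then
\begin{equation}\label{eq:floor}
\left\lfloor\tfrac{x+y}2\right\rfloor\in rP
\qquad\text{and}\qquad
\left\lceil\tfrac{x+y}2\right\rceil\in rP.
\end{equation}
The discrete Pr\'ekopa--Leindler inequality of Klartag and Lehec \cite{KL} turns \eqref{eq:floor} into the log-concavity of the Ehrhart values. For order polytopes, this conclusion goes back to Daykin, Daykin and Paterson \cite{DDP} and to Brenti \cite[Theorem 7.6.5]{Brenti89}.

Much less is known about $h^*_P$. Its unimodality for all type A alcoved polytopes is a well-known question \cite{SS}, which contains the unimodal form of the Neggers--Stanley conjecture for naturally labeled posets. Stembridge \cite{Stem07} showed that real-rootedness already fails for order polytopes of posets of width two. Alexandersson and Jal \cite{AJ} proved that log-concavity does hold in width two, and Adiprasito and Zhang \cite{AZ} recently proved unimodality for hypersimplices.

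\subsubsection*{New results for type C alcoved polytopes}

Consider the root system
\[
\Phi_{C_n}=\{\pm e_i\pm e_j\mid i<j\}\cup\{\pm2e_i\}.
\]
A type C alcoved polytope is defined by inequalities $\langle x,\alpha\rangle\le b_\alpha$ with $\alpha\in\Phi_{C_n}$ and $b_\alpha\in\ZZ$. Abram and Bastidas \cite{AB} computed the $h^*$-polynomials of the type C hypersimplices in the \defn{half-integer lattice} $\frac12\ZZ^n$, in which every alcove is unimodular.

The rounding \eqref{eq:floor} does not respect bounds on the sums $x_i+x_j$. We replace it by a rounding that depends on $y-x$ modulo $4$. Let $R\subseteq\Phi_{C_n}$ be a set of roots that positively spans $\RR^n$. For $c\in\ZZ^R$, define the finite set
\[
Z(c):=\{z\in\ZZ^n\mid\langle z,\alpha\rangle\le c_\alpha\text{ for all }\alpha\in R\}.
\]

\begin{mainthm}\label{t:BM}
If $c,c'\in\ZZ^R$ are congruent modulo $4$, then
\[
|Z(c)|\cdot|Z(c')|\le\left|Z\!\left(\tfrac{c+c'}2\right)\right|^2.
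\]
\end{mainthm}

There is no error term and no dependence on the dimension. The modulus cannot be lowered to $2$: the system $z_1=z_2$, $z_1+z_2=j$ has one integer solution for $j=0$ and for $j=2$, and none for $j=1$.

Alcoved polytopes of types B and D are also alcoved polytopes of type C, so the first consequence covers all three types.

\begin{maincor}\label{c:values}
Let $P$ be an alcoved polytope of type B, C or D, and let $\Lambda=\frac12\ZZ^n$. Then
\[
L_P(r)^2\ge L_P(r-1)\,L_P(r+1)\qquad\text{for all }r\ge1.
\]
For $r\ge2$, this remains true if any of the inequalities defining $P$ are made strict.
\end{maincor}

In particular, the result applies to interior lattice points and to half-open hypersimplices. By the discussion above, it excludes Cartesian powers as a source of counterexamples in any fixed degree.

Theorem~\ref{t:BM} can also be applied to the $h^*$-polynomial itself. Let
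\[
2A_\circ=\{x\in\RR^n\mid0\le x_1\le\dots\le x_n\le1\}
\]
be the \defn{doubled fundamental alcove} of type C.

\begin{mainthm}\label{t:width}
Let $P\subseteq2A_\circ$ be a full-dimensional type C alcoved polytope, and let $\Lambda=\frac12\ZZ^n$. Then $h^*_P(t)$ is log-concave and has no internal zeros. In particular, it is unimodal.
\end{mainthm}

These polytopes are the signed version of order polytopes of width two. They include all the unsigned ones (Remark~\ref{r:width}), so log-concavity cannot be improved to real-rootedness. In combinatorial terms, Theorem~\ref{t:width} says that the antichains of every shifted skew shape, counted by size, form a log-concave sequence.

The other natural lattice for an alcoved polytope is the coweight lattice, which in type A is the lattice used above. For this choice, log-concavity fails in every other classical type.

\begin{mainthm}\label{t:counter}
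Let $M>0$. In each of the types B, C and D there is an alcoved polytope $Q$ with vertices in the coweight lattice such that, with respect to that lattice,
\[
L_Q(18)\,L_Q(20)>M\,L_Q(19)^2
\qquad\text{and}\qquad
h^*_{18}\,h^*_{20}>M\,(h^*_{19})^2,
\]
where $h^*_k$ is the coefficient of $t^k$ in $h^*_Q(t)$.
\end{mainthm}

Our last result concerns the polynomial $\Psi_{B_n}(t)$, which enumerates the alcoves of the type B fundamental parallelepiped by their number of lower covers in the weak order. Write $S_m(t)$, $E_{B_n}(t)$ and $E_{D_n}(t)$ for the descent polynomials of the symmetric group $\mathfrak S_m$ and of the Weyl groups of types $B_n$ and $D_n$.

\begin{mainthm}\label{t:psi}
For all $n\ge3$,
\[
\Psi_{B_n}(t)=E_{D_n}(t)+(n-1)2^{n-2}\,t(1-t)\,S_{n-2}(t).
\]
Consequently, $\Psi_{B_n}(t)+t^n\Psi_{B_n}(t^{-1})=2E_{D_n}(t)$, as conjectured in \cite{AB}.
\end{mainthm}

These results stop short of the main question. We do not prove that $h^*_P$ is log-concave, or even unimodal, for every alcoved polytope of type A, or for every alcoved polytope of type C in the half-integer lattice. The polytopes of Theorem~\ref{t:counter} are not claimed to violate unimodality.

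\subsubsection*{Related work}

The inequality of \cite{KL} is a relative of the four functions theorem of Ahlswede and Daykin \cite{AD}. Halikias, Klartag and Slomka \cite{HKS} extended it to general monotone, translation-equivariant roundings. Our Proposition~\ref{p:four} is an instance of their theorem, and we include a proof by the entropy method of Gozlan, Roberto, Samson and Tetali \cite{GRST}. The new ingredient in Theorem~\ref{t:BM} is the rounding itself, together with its compatibility with the root system (Proposition~\ref{p:round}).

Liang and Sagan \cite{LS} proved log-concavity of the values of enriched order polynomials. The antichains in Section~\ref{s:model} are a shifted version of the non-nesting rook placements of \cite{AJ}. Lattice polytopes cut out by root systems were studied by Payne \cite{Payne}, who proved that in classical types they are normal and Koszul. Log-concavity of Ehrhart values is among the questions surveyed by Ferroni and Higashitani \cite{FH}. Ferroni \cite{Ferroni} recently disproved the unimodality conjecture for polytopes with the integer decomposition property. From that work we borrow the idea of using Cayley sums of boxes. In Theorem~\ref{t:counter}, all facet normals must in addition be roots.

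\section{Background}

Throughout, $[n]=\{1,\dots,n\}$.

\subsection{Alcoved polytopes}

Besides $\Phi_{C_n}$, we use the root systems
\[
\Phi_{D_n}=\{\pm e_i\pm e_j\mid i<j\}
\qquad\text{and}\qquad
\Phi_{B_n}=\Phi_{D_n}\cup\{\pm e_i\}.
\]
For a root system $\Phi$, the hyperplanes $\langle x,\alpha\rangle=k$ with $\alpha\in\Phi$ and $k\in\ZZ$ cut $\RR^n$ into simplices called \defn{alcoves}. The affine Weyl group permutes them simply transitively. An \defn{alcoved polytope} is a polytope, not necessarily full-dimensional, defined by inequalities $\langle x,\alpha\rangle\le b_\alpha$ with $b_\alpha\in\ZZ$. If it is full-dimensional, then the alcoves it contains triangulate it.

The \defn{coweight lattice} consists of the points that pair integrally with every root. It is $\ZZ^n$ in type B, and $\ZZ^n\cup(\frac12+\ZZ)^n$ in types C and D.

The fundamental alcove of type C is $A_\circ=\{0\le x_1\le\dots\le x_n\le\frac12\}$. This simplex and all other type C alcoves are unimodular in $\frac12\ZZ^n$. Every hyperplane of type B or D is a hyperplane of type C.

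\subsection{Triangulations}\label{ss:tri}

Let $\Gamma$ be a triangulation of a $d$-dimensional polytope $P$. Its \defn{$h$-polynomial} is given by
\begin{equation}\label{eq:faces}
F_\Gamma(t):=\sum_{\sigma\in\Gamma}\Big(\frac t{1-t}\Big)^{|\sigma|}=\frac{h_\Gamma(t)}{(1-t)^{d+1}},
\end{equation}
where $|\sigma|$ is the number of vertices of $\sigma$ and the empty face is included. We need two standard facts; see \cite{BR,KV}.
\begin{enumerate}
\item If $\sigma$ is a nonempty unimodular simplex, then $(t/(1-t))^{|\sigma|}$ is the generating function for the lattice points in the relative interiors of its positive dilates. Hence $h_\Gamma=h^*_P$ whenever $\Gamma$ is unimodular.
\item Fix a generic point $q$ in the interior of $P$. For a maximal simplex $T$, let $v(T)$ be the number of facets of $T$ whose hyperplanes separate $T$ from $q$. Then $h_\Gamma(t)=\sum_Tt^{v(T)}$.
\end{enumerate}
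If $\Gamma$ is an alcove triangulation and $q$ lies in the fundamental alcove, then $v(T)$ is the number of alcoves covered by $T$ in the weak order.

\section{Proof of Theorem \ref{t:BM}}

\begin{definition}
For $u\in\ZZ$, set $\varepsilon(u)=0$ if $u$ is even, and $\varepsilon(u)=\pm1$ if $u\equiv\pm1\pmod4$. Apply $\varepsilon$ to vectors coordinatewise. The \defn{parity midpoint} of $x,y\in\ZZ^n$ is
\[
m(x,y):=\frac{x+y-\varepsilon(y-x)}2\in\ZZ^n.
\]
\end{definition}

If $x_i+y_i$ is even, then $m(x,y)_i=(x_i+y_i)/2$. Otherwise, $m(x,y)_i$ is the one of the two integers nearest to $(x_i+y_i)/2$ that has the parity of $x_i$. Since $\varepsilon$ is an odd function, $m(x,y)+m(y,x)=x+y$.

\begin{example}
The points $x=(3,0)$ and $y=(0,3)$ lie on the line $z_1+z_2=3$. The roundings \eqref{eq:floor} are $(1,1)$ and $(2,2)$, which leave that line. The parity midpoints are $m(x,y)=(1,2)$ and $m(y,x)=(2,1)$, which stay on it.
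\end{example}

Theorem~\ref{t:BM} rests on two properties of $m$.

\begin{proposition}\label{p:round}
Suppose that $c\equiv c'\pmod4$, that $x\in Z(c)$, and that $y\in Z(c')$. Then $m(x,y)$ and $m(y,x)$ belong to $Z(\frac{c+c'}2)$.
\end{proposition}

\begin{proposition}\label{p:four}
Let $f,g,h,k:\ZZ^n\to\RR_{\ge0}$ be finitely supported functions such that
\[
f(x)\,g(y)\le h(m(x,y))\,k(m(y,x))\qquad\text{for all }x,y\in\ZZ^n.
\]
Then $(\sum f)(\sum g)\le(\sum h)(\sum k)$.
\end{proposition}

We first derive the main results from these statements.

\begin{proof}[Proof of Theorem \ref{t:BM}]
Let $f$ and $g$ be the indicator functions of $Z(c)$ and $Z(c')$, and let $h=k$ be the indicator function of $Z(\frac{c+c'}2)$. By Proposition~\ref{p:round}, they satisfy the hypothesis of Proposition~\ref{p:four}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:values}]
Write the inequalities of $P$ as $\langle x,\alpha\rangle\le b_\alpha$ for $\alpha$ in a set $R\subseteq\Phi_{C_n}$. In type B, this means rewriting $\pm x_i\le b$ as $\pm2x_i\le2b$. Since $P$ is bounded, $R$ positively spans $\RR^n$. Let $\chi_\alpha=1$ if the inequality for $\alpha$ is made strict, and $\chi_\alpha=0$ otherwise.

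For $r\ge1$, the map $x\mapsto2x$ is a bijection from $rP\cap\frac12\ZZ^n$ to $Z(2rb-\chi)$. If $\chi=0$, this also holds for $r=0$. The vectors $2(r-1)b-\chi$ and $2(r+1)b-\chi$ differ by $4b$, and their average is $2rb-\chi$. Now apply Theorem~\ref{t:BM}.
\end{proof}

It remains to prove the two propositions.

\begin{proof}[Proof of Proposition \ref{p:round}]
Put $u=y-x$. We claim that
\begin{equation}\label{eq:dist}
|\langle\varepsilon(u),\alpha\rangle|\le\dist(\langle u,\alpha\rangle,4\ZZ)\qquad\text{for all }\alpha\in\Phi_{C_n}.
\end{equation}
If $u_i$ is even for every $i$ in the support of $\alpha$, then the left side is $0$. If $u_i$ is odd for every such $i$, then $\langle\varepsilon(u),\alpha\rangle$ lies in $\{0,\pm2\}$ and is congruent to $\langle u,\alpha\rangle$ modulo $4$, so the two sides agree. In the remaining case, $\alpha=\pm e_i\pm e_j$ and exactly one of $u_i,u_j$ is odd, so both sides equal $1$.

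Now fix $\alpha\in R$, and consider the nonnegative integers
\[
s=c_\alpha-\langle x,\alpha\rangle
\qquad\text{and}\qquad
s'=c'_\alpha-\langle y,\alpha\rangle.
\]
We have $s-s'\equiv\langle u,\alpha\rangle\pmod4$. Therefore, by \eqref{eq:dist},
\[
s+s'\ge|s-s'|\ge|\langle\varepsilon(u),\alpha\rangle|.
\]
For $z=m(x,y)$ and $z=m(y,x)$, it follows that
\[
\frac{c_\alpha+c'_\alpha}2-\langle z,\alpha\rangle=\frac{s+s'\pm\langle\varepsilon(u),\alpha\rangle}2\ge0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:four}]
It suffices to treat $n=1$. Indeed, $m$ acts coordinatewise. By the one-dimensional case, summing each of the four functions over the last coordinate gives four functions on $\ZZ^{n-1}$ that again satisfy the hypothesis.

Let $n=1$, and assume that $f$ and $g$ are nonzero. Let $X$ and $Y$ be random variables with laws proportional to $f$ and $g$, coupled as increasing functions of one uniform random variable. The support of $(X,Y)$ is a chain in $\ZZ^2$. Hence it lies on a finite lattice path $\gamma$ with steps $e_1$ and $e_2$, which we take to have at least one step. Index the points of $\gamma$ as $\gamma_s=(x_s,y_s)$, where $s=x_s+y_s$, and let $\pi_s\ge0$ be the probability of $\gamma_s$. Put
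\[
\gamma'_s=\big(m(x_s,y_s),\,m(y_s,x_s)\big),\qquad X'=m(X,Y),\qquad Y'=m(Y,X).
\]
We will prove that the Shannon entropies satisfy
\begin{equation}\label{eq:entropy}
H(X')+H(Y')\ge H(X)+H(Y).
\end{equation}

If $s=2j$, then $\gamma'_s=(j,j)$. If $s=2j+1$, then $\gamma'_s$ is $(j+1,j)$ or $(j,j+1)$. So $\gamma'$ is also a lattice path. Call an interior index a \emph{turn} of a path if the two steps at that index have different directions. We claim that every turn of $\gamma$ is a turn of $\gamma'$.
\begin{itemize}
\item Every odd interior index is a turn of $\gamma'$, since the two adjacent steps lead from $(j,j)$ to $(j+1,j+1)$.
\item Let $s=2j$. The first coordinate of $\gamma'_{s\pm1}$ is $j$ or $j\pm1$, and it has the parity of $x_{s\pm1}$. If $x_s\equiv j\pmod2$, then both steps of $\gamma'$ at $s$ have the same directions as the corresponding steps of $\gamma$. Otherwise, both directions are switched. In either case, $s$ is a turn of $\gamma'$ exactly when it is a turn of $\gamma$.
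\end{itemize}

The turns cut the index set of a path into intervals, which we call its segments; consecutive segments share an endpoint. The level sets of the two coordinate functions along the path are the segments and the singletons $\{s\}$ for which $s$ is not a turn. With $\eta(p)=-p\log p$, the sum of the entropies of the two coordinates is thus
\begin{equation}\label{eq:segments}
\sum_{\text{segments }I}\eta\Big(\sum_{s\in I}\pi_s\Big)+\sum_{s\text{ not a turn}}\eta(\pi_s).
\end{equation}
This expression depends only on the set of turns. Suppose we add a turn at $s$, inside a segment that has mass $a$ before $s$ and mass $b$ after $s$. Then \eqref{eq:segments} changes by
\[
\eta(a+\pi_s)+\eta(\pi_s+b)-\eta(a+\pi_s+b)-\eta(\pi_s),
\]
which is nonnegative because $\eta$ is concave. This proves \eqref{eq:entropy}.

Finally, Jensen's inequality gives $\EE\log\varphi(V)+H(V)\le\log\sum\varphi$ for every random variable $V$ supported where $\varphi>0$, with equality if the law of $V$ is proportional to $\varphi$. Therefore,
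\begin{align*}
\log\sum f+\log\sum g
&=\EE\log\big(f(X)g(Y)\big)+H(X)+H(Y)\\
&\le\EE\log\big(h(X')k(Y')\big)+H(X')+H(Y')\\
&\le\log\sum h+\log\sum k.\qedhere
\end{align*}
\end{proof}

\section{Combinatorial Model: Antichains in Shifted Shapes}\label{s:model}

We prove Theorem~\ref{t:width} by writing each coefficient of $h^*_P$ as the size of a set $Z(c)$.

\subsection{Alcoves and order ideals}

Order the \defn{shifted staircase}
\[
\mathcal S_n=\{(i,j)\mid1\le i\le j\le n\}
\]
componentwise. Its order ideals are the shifted diagrams of strict partitions with parts at most $n$, so there are $2^n$ of them. The relation between alcoves and strict partitions used below also appears in \cite{AB}.

\begin{lemma}\label{l:antichains}
Let $P\subseteq2A_\circ$ be a full-dimensional type C alcoved polytope. There are order ideals $I_0\subseteq I_1$ of $\mathcal S_n$ such that $[t^k]\,h^*_P(t)$ is the number of antichains of size $k$ in $I_1\setminus I_0$.
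\end{lemma}

\begin{proof}
The type C hyperplanes that meet the interior of $2A_\circ$ are $x_i+x_j=1$ for $(i,j)\in\mathcal S_n$. An alcove $A\subseteq2A_\circ$ is therefore determined by the order ideal
\[
I(A)=\{(i,j)\mid x_i+x_j\le1\text{ on }A\}.
\]
Comparing volumes shows that there are $2^n$ such alcoves, so $A\mapsto I(A)$ is a bijection onto the order ideals of $\mathcal S_n$. Two alcoves share a facet exactly when a single hyperplane separates them, that is, when their ideals differ in one cell.

The polytope $P$ is obtained from $2A_\circ$ by imposing some inequalities $x_i+x_j\le1$ and some inequalities $x_i+x_j\ge1$. Hence its alcoves correspond to the ideals in an interval $[I_0,I_1]$. Choose $q$ in the alcove with ideal $I_0$. The facets of an alcove $A\subseteq P$ that separate it from $q$ correspond to the maximal elements of $I(A)\setminus I_0$. As $A$ varies, these sets run once through the antichains of $I_1\setminus I_0$. The result follows from the two facts in Section~\ref{ss:tri}.
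\end{proof}

\subsection{Height functions}

An antichain of size $k$ in $\mathcal S_n$ consists of cells $(i_1,j_1),\dots,(i_k,j_k)$ with
\[
i_1<\dots<i_k\le j_k<\dots<j_1.
\]
Encode it by the set
\[
U=\{i_1<\dots<i_k<j_k+1<\dots<j_1+1\}\subseteq[n+1].
\]
Every subset of $[n+1]$ of size $2k$ arises exactly once. The \defn{height function} of the antichain is $z_a=|U\cap[a]|-k$, for $0\le a\le n+1$. Height functions are precisely the integer solutions of
\begin{equation}\label{eq:height}
z_0=-k,\qquad z_{n+1}=k,\qquad0\le z_{a+1}-z_a\le1\quad(0\le a\le n).
\end{equation}

\begin{lemma}\label{l:avoid}
Let $(a,b)\in\mathcal S_n$. An antichain with height function $z$ has no cell $\le(a,b)$ if and only if $z_a+z_{b+1}\le0$. It has no cell $\ge(a,b)$ if and only if $z_{a-1}+z_b\ge0$.
\end{lemma}

\begin{proof}
Directly from the definition of $z$, for $s\in[k]$,
\[
i_s\le a\iff s\le k+\min(0,z_a)
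\qquad\text{and}\qquad
j_s\ge b\iff s\le k+\min(0,-z_b).
\]
There is no cell $\le(a,b)$ exactly when $i_s\le a$ implies $j_s\ge b+1$. This says that
\[
\min(0,z_a)\le\min(0,-z_{b+1}).
\]
Recall that $z_a\le z_{b+1}$. If $z_{b+1}\le0$, then both the displayed inequality and $z_a+z_{b+1}\le0$ hold. If $z_{b+1}>0$, then each of them says that $z_a\le-z_{b+1}$.

Likewise, there is no cell $\ge(a,b)$ exactly when $j_s\ge b$ implies $i_s\le a-1$, that is, when
\[
\min(0,-z_b)\le\min(0,z_{a-1}).
\]
Here $z_{a-1}\le z_b$. If $z_{a-1}\ge0$, then both this inequality and $z_{a-1}+z_b\ge0$ hold. If $z_{a-1}<0$, then each of them says that $-z_b\le z_{a-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{t:width}}

\begin{proof}
By Lemmas~\ref{l:antichains} and~\ref{l:avoid}, the coefficient $h^*_k$ of $t^k$ in $h^*_P(t)$ counts the points $z\in\ZZ^{n+2}$ that satisfy \eqref{eq:height} together with
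\[
z_a+z_{b+1}\le0\quad\text{for }(a,b)\in I_0,
\qquad
z_{a-1}+z_b\ge0\quad\text{for }(a,b)\in\mathcal S_n\setminus I_1.
\]
Write the two equations in \eqref{eq:height} as $\pm2z_0\le\mp2k$ and $\pm2z_{n+1}\le\pm2k$. Then $h^*_k=|Z(c(k))|$ for a fixed, positively spanning set of roots of type $C_{n+2}$.

Only four entries of $c(k)$ depend on $k$, and each of them equals $\pm2k$. Thus $c(k-1)\equiv c(k+1)\pmod4$, and the average of these two vectors is $c(k)$. Theorem~\ref{t:BM} gives $h^*_{k-1}h^*_{k+1}\le(h^*_k)^2$. There are no internal zeros, because subsets of antichains are antichains.
\end{proof}

\begin{example}
For $P=2A_\circ$, the encoding gives $h^*_P(t)=\sum_k\binom{n+1}{2k}t^k$. The second type C hypersimplex is the part of $2A_\circ$ where $2x_1\le1\le2x_n$. For $n\ge2$, it is obtained by discarding the cells $(1,1)$ and $(n,n)$, each of which is comparable to all other cells. Its $h^*$-polynomial is therefore $\sum_k\binom{n+1}{2k}t^k-2t$. For $n=4$ this is $1+8t+5t^2$, in agreement with \cite{AB}.
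\end{example}

\begin{remark}\label{r:width}
Impose $2x_p\le1\le2x_{p+1}$. The coordinates $2x_i$ for $i\le p$ and $2(1-x_j)$ for $j>p$ then form two chains in $[0,1]$. The hyperplane $x_i+x_j=1$ compares an element of one chain with an element of the other. In this way, the order polytope of every poset of width two occurs in Theorem~\ref{t:width}.
\end{remark}

\section{On the coweight lattice}

We now prove Theorem~\ref{t:counter}. The construction makes ten interval lengths prefer the value $2$, while forcing their sum to have the same parity as the dilation factor.

Let $T\subset\RR^{10}$ be the simplex $0\le a\le b_1\le\dots\le b_9\le1$. To each of its points, attach the nonempty intervals
\[
J_0=[a,1],\qquad J_1=[-a,b_1],\qquad J_i=[b_{i-1},b_i]\quad(2\le i\le9),\qquad J_{10}=[b_9,a+1].
\]
For $N\ge1$, define
\[
Q_N=\big\{(a,b,u)\mid(a,b)\in T,\ u\in J_0^{13N}\times J_1^N\times\dots\times J_{10}^N\big\}.
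\]
This is a type B alcoved polytope of dimension $d=10+23N$. The endpoints of the intervals are integral affine functions on $T$. Hence $Q_N$ is the convex hull of the lattice boxes above the vertices of $T$, and its vertices lie in $\ZZ^d$.

Above an integer point $(a,b)\in rT$, the fiber of $rQ_N$ is a box with side lengths
\[
\ell_0=r-a,\qquad\ell_1=a+b_1,\qquad\ell_i=b_i-b_{i-1}\quad(2\le i\le9),\qquad\ell_{10}=r+a-b_9.
\]
These lengths satisfy
\begin{equation}\label{eq:parity}
\ell_1+\dots+\ell_{10}=r+2a.
\end{equation}
The fiber contains $w^N$ lattice points, where $w=(1+\ell_0)^{13}\prod_{i=1}^{10}(1+\ell_i)$. Let $W(r)$ be the maximum of $w$ over $rT\cap\ZZ^{10}$. Then
\begin{equation}\label{eq:sandwich}
W(r)^N\le L_{Q_N}(r)\le\binom{r+10}{10}W(r)^N.
\end{equation}

\begin{lemma}\label{l:W}
We have $W(19)^2<W(18)\,W(20)$.
\end{lemma}

\begin{proof}
For $r=18$, take $a=1$ and $b_i=2i-1$. For $r=20$, take $a=0$ and $b_i=2i$. In both cases $\ell_1=\dots=\ell_{10}=2$, so
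\[
W(18)\,W(20)\ge3^{20}\cdot18^{13}\cdot21^{13}=3^{20}\cdot378^{13}.
\]

Now let $r=19$. By \eqref{eq:parity}, we have $\sum_{i=1}^{10}(\ell_i-2)=2a-1$. By concavity of the logarithm, every integer $\ell\ge0$ satisfies
\[
1+\ell\le3\,(3/2)^{\ell-2}
\qquad\text{and}\qquad
1+\ell\le3\,(4/3)^{\ell-2}.
\]
If $a=0$, the first bound gives $w\le3^{10}\cdot\frac23\cdot20^{13}$. If $a\ge1$, the second gives
\[
w\le3^{10}\,(4/3)^{2a-1}(20-a)^{13}\le3^{10}\cdot\tfrac43\cdot19^{13}.
\]
The last step holds because $(18/19)^{13}<\frac12<\frac9{16}$, so the middle expression decreases with $a$. Therefore,
\[
W(19)^2\le3^{20}\max\big\{\tfrac49\cdot400^{13},\ \tfrac{16}9\cdot361^{13}\big\}.
\]
Finally, $(378/400)^{13}>0.47>\frac49$ and $(378/361)^{13}>1.81>\frac{16}9$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:counter}]
By \eqref{eq:sandwich} and Lemma~\ref{l:W}, the ratio $L_{Q_N}(18)L_{Q_N}(20)/L_{Q_N}(19)^2$ tends to infinity with $N$.

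The function $W$ is strictly increasing, since raising $r$ with $(a,b)$ fixed raises $w$. By \eqref{eq:hstar},
\[
h^*_k=\sum_{j=0}^k(-1)^j\binom{d+1}j\,L_{Q_N}(k-j).
\]
For fixed $k$, the binomial coefficients grow polynomially in $N$. By \eqref{eq:sandwich}, the ratios $L_{Q_N}(k-j)/L_{Q_N}(k)$ with $j\ge1$ decay exponentially. Hence $h^*_k/L_{Q_N}(k)\to1$, and $h^*_{18}h^*_{20}/(h^*_{19})^2$ also tends to infinity. This proves the theorem in type B.

For the other two types, place $Q_N$ in the subspace of $\RR^{d+2}$ given by
\[
x_{d+1}+x_{d+2}=0,\qquad x_{d+1}-x_{d+2}=0.
\]
Replace each inequality $\pm x_i\le b$ by $\pm x_i+x_{d+1}\le b$. The resulting polytope is alcoved of type $D_{d+2}$, and hence of type $C_{d+2}$. The common coweight lattice of these two types meets the subspace in $\ZZ^d$, so the Ehrhart values are unchanged.
\end{proof}

\begin{remark}
For any type B alcoved polytope $Q$, the half-integer points of $rQ$ are in bijection with the integer points of $2rQ$. Corollary~\ref{c:values} thus shows that, in the coweight lattice of type B, the Ehrhart values at even arguments are always log-concave.
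\end{remark}

\section{Types B and D}

Type B alcoves are not unimodular in $\frac12\ZZ^n$, so their $h$-polynomials are not $h^*$-polynomials in that lattice. However, each of them is a union of two type C alcoves, and the discrepancy is again a lattice point count.

Let $n\ge3$, and choose the simple roots $e_1,e_2-e_1,\dots,e_n-e_{n-1}$ of type $B_n$. The fundamental alcove is
\[
B_\circ=\{0\le x_1\le\dots\le x_n,\ x_{n-1}+x_n\le1\}.
\]
Its vertices are $0$, $e_n$, and $\frac12(e_j+\dots+e_n)$ for $j\in[n-1]$.

\begin{proposition}\label{p:BC}
Let $P$ be a full-dimensional type B alcoved polytope, with type B alcove triangulation $\Gamma$. Let $\nu(r)$ be the number of points of $P\cap\frac1{2r}\ZZ^n$ that have exactly one coordinate in $\frac12+\ZZ$. Then
\[
h_\Gamma(t)=h^*_P(t)-(1-t)^n\sum_{r\ge1}\nu(r)\,t^r,
\]
where $h^*_P$ is taken with respect to $\frac12\ZZ^n$.
\end{proposition}

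\begin{proof}
The only type C hyperplane that meets the interior of $B_\circ$ is $2x_n=1$. It bisects the edge $[0,e_n]$ and contains all the other vertices. The affine Weyl group of type B preserves the type C arrangement. Hence the type C triangulation $\Gamma'$ of $P$ is obtained from $\Gamma$ by subdividing one edge of every alcove at its midpoint.

Let $\{p,p'\}$ be a subdivided edge, with midpoint $v$. Each face $\{p,p'\}\sqcup\tau$ of $\Gamma$ is replaced by the three faces $\{v\}\sqcup\tau$, $\{v,p\}\sqcup\tau$ and $\{v,p'\}\sqcup\tau$. With $y=t/(1-t)$, this changes the sum in \eqref{eq:faces} by
\[
(y+2y^2-y^2)\,y^{|\tau|}=\frac{y^{|\tau|+1}}{1-t}.
\]
Let $\mathcal N$ be the set of all new faces of the form $\{v\}\sqcup\tau$. We obtain
\[
F_{\Gamma'}(t)-F_\Gamma(t)=\frac1{1-t}\sum_{\sigma\in\mathcal N}y^{|\sigma|}.
\]

Inside $B_\circ$, the relative interiors of the faces in $\mathcal N$ cover exactly the points with $x_{n-1}<x_n=\frac12$. These are the points of $B_\circ$ with exactly one coordinate in $\frac12+\ZZ$. That property is invariant under the affine Weyl group, so the same description holds throughout $P$. Since $\Gamma'$ is unimodular, Section~\ref{ss:tri} gives $\sum_{\sigma\in\mathcal N}y^{|\sigma|}=\sum_{r\ge1}\nu(r)t^r$ and $h_{\Gamma'}=h^*_P$. Multiply by $(1-t)^{n+1}$ to conclude.
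\end{proof}

We apply this to the \defn{fundamental parallelepiped}
\[
\Pi_{B_n}=\{x\in\RR^n\mid0\le x_1,\ x_2-x_1,\ \dots,\ x_n-x_{n-1}\le1\}.
\]
We use the classical identities (see \cite{Brenti94} for the second)
\[
\sum_{r\ge1}r^mt^r=\frac{t\,S_m(t)}{(1-t)^{m+1}}\quad(m\ge1),
\qquad
\sum_{r\ge0}(2r+1)^nt^r=\frac{E_{B_n}(t)}{(1-t)^{n+1}},
\]
together with Stembridge's formula \cite[Lemma 9.1]{Stem94}
\begin{equation}\label{eq:stem}
E_{D_n}(t)=E_{B_n}(t)-n2^{n-1}\,t\,S_{n-1}(t).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:psi}]
By Section~\ref{ss:tri}, $\Psi_{B_n}$ is the $h$-polynomial of the type B alcove triangulation of $\Pi_{B_n}$. After scaling by $2r$, the points of $\Pi_{B_n}\cap\frac1{2r}\ZZ^n$ become the walks $0=z_0,z_1,\dots,z_n$ with steps in $\{0,1,\dots,2r\}$. There are $(2r+1)^n$ of them, so $h^*_{\Pi_{B_n}}=E_{B_n}$.

Call an integer \emph{special} if it is congruent to $r$ modulo $2r$. Then $\nu(r)$ counts the walks with exactly one special entry. From a nonspecial integer, one step leads to a special integer and $2r$ steps do not. From a special integer, $2r-1$ steps lead to a nonspecial one. Separating the case in which the special entry is $z_n$, we find
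\[
\nu(r)=(2r)^{n-1}+(n-1)(2r-1)(2r)^{n-2}=n(2r)^{n-1}-(n-1)(2r)^{n-2}.
\]
Proposition~\ref{p:BC} now gives
\[
\Psi_{B_n}(t)=E_{B_n}(t)-n2^{n-1}\,t\,S_{n-1}(t)+(n-1)2^{n-2}\,t(1-t)\,S_{n-2}(t),
\]
and the first assertion follows from \eqref{eq:stem}.

The polynomials $E_{D_n}$ and $S_{n-2}$ are palindromic, of degrees $n$ and $n-3$. Hence the involution $p(t)\mapsto t^np(t^{-1})$ fixes $E_{D_n}(t)$ and negates $t(1-t)S_{n-2}(t)$. This gives the second assertion.
\end{proof}

\begin{example}
For $n=5$, Theorem~\ref{t:psi} gives
\begin{align*}
\Psi_{B_5}(t)&=(1+157t+802t^2+802t^3+157t^4+t^5)+32\,t(1-t)(1+4t+t^2)\\
&=1+189t+898t^2+706t^3+125t^4+t^5,
\end{align*}
which is the value tabulated in \cite{AB}.
\end{example}

\begin{thebibliography}{99}

\bibitem{AB} A.~Abram and J.~Bastidas, \emph{The $h^*$-polynomials of type C hypersimplices}, arXiv:2504.03898, 2025.

\bibitem{AZ} K.~A.~Adiprasito and M.~Zhang, \emph{Unimodality of the hypersimplex}, arXiv:2612.39016, 2026.

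\bibitem{AD} R.~Ahlswede and D.~E.~Daykin, \emph{An inequality for the weights of two families of sets, their unions and intersections}, Z. Wahrsch. Verw. Gebiete \textbf{43} (1978), 183--185.

\bibitem{AJ} P.~Alexandersson and A.~Jal, \emph{Rook matroids and log-concavity of $P$-Eulerian polynomials}, preprint, 2024.

\bibitem{BR} M.~Beck and S.~Robins, \emph{Computing the Continuous Discretely}, second edition, Springer, 2015.

\bibitem{Brenti89} F.~Brenti, \emph{Unimodal, log-concave and P\'olya frequency sequences in combinatorics}, Mem. Amer. Math. Soc. \textbf{81} (1989), no.~413.

\bibitem{Brenti94} F.~Brenti, \emph{$q$-Eulerian polynomials arising from Coxeter groups}, European J. Combin. \textbf{15} (1994), 417--441.

\bibitem{DDP} D.~E.~Daykin, J.~W.~Daykin and M.~S.~Paterson, \emph{On log concavity for order-preserving maps of partial orders}, Discrete Math. \textbf{50} (1984), 221--226.

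\bibitem{Ferroni} L.~Ferroni, \emph{Unimodality shenanigans in Ehrhart theory}, preprint, 2026.

\bibitem{FH} L.~Ferroni and A.~Higashitani, \emph{Examples and counterexamples in Ehrhart theory}, EMS Surv. Math. Sci., 2024.

\bibitem{GRST} N.~Gozlan, C.~Roberto, P.-M.~Samson and P.~Tetali, \emph{Transport proofs of some discrete variants of the Pr\'ekopa--Leindler inequality}, Ann. Sc. Norm. Super. Pisa Cl. Sci. \textbf{22} (2021), 1207--1232.

\bibitem{HKS} D.~Halikias, B.~Klartag and B.~A.~Slomka, \emph{Discrete variants of Brunn--Minkowski type inequalities}, Ann. Fac. Sci. Toulouse Math. \textbf{30} (2021), 267--279.

\bibitem{KL} B.~Klartag and J.~Lehec, \emph{Poisson processes and a log-concave Bernstein theorem}, Studia Math. \textbf{247} (2019), 85--107.

\bibitem{KV} M.~K\"oppe and S.~Verdoolaege, \emph{Computing parametric rational generating functions with a primal Barvinok algorithm}, Electron. J. Combin. \textbf{15} (2008), R16.

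\bibitem{LP1} T.~Lam and A.~Postnikov, \emph{Alcoved polytopes I}, Discrete Comput. Geom. \textbf{38} (2007), 453--478.

\bibitem{LP2} T.~Lam and A.~Postnikov, \emph{Alcoved polytopes II}, in Lie Groups, Geometry, and Representation Theory, Progr. Math. \textbf{326}, Birkh\"auser, 2018, 253--272.

\bibitem{LS} J.~Liang and B.~E.~Sagan, \emph{Log-concavity and log-convexity via distributive lattices}, arXiv:2408.02782, 2024.

\bibitem{Payne} S.~Payne, \emph{Lattice polytopes cut out by root systems and the Koszul property}, Adv. Math. \textbf{220} (2009), 926--935.

\bibitem{SS} R.~Sinn and H.~Sj\"oberg, \emph{Do alcoved lattice polytopes have unimodal $h^*$-vector?}, preprint, 2021.

\bibitem{Stem94} J.~R.~Stembridge, \emph{Some permutation representations of Weyl groups associated with the cohomology of toric varieties}, Adv. Math. \textbf{106} (1994), 244--301.

\bibitem{Stem07} J.~R.~Stembridge, \emph{Counterexamples to the poset conjectures of Neggers, Stanley, and Stembridge}, Trans. Amer. Math. Soc. \textbf{359} (2007), 1115--1128.

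\end{thebibliography}

\end{document}
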